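\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ve}{\varepsilon}

\title{On higher-power moments of $\Delta(x)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zhai's asymptotic formula for
$\int_1^T\Delta^k(x)\,dx$, where $\Delta(x)$ is the remainder in the
divisor problem. It rests on two facts. A Fej\'er mean of the Voronoi
series inherits the moment bounds of $\Delta(x)$, and a relation
$\pm\sqrt{n_1}\pm\cdots\pm\sqrt{n_k}=0$ forces $n_1\cdots n_k$ to be
squarefull. Under the same hypothesis the proof also gives a smaller
error term.
\end{abstract}

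\section{Introduction and main results}

\subsection{Notations}

We keep the notation of Zhai \cite{Z2}. Thus $d(n)$ counts the divisors
of $n$, and $r(n)$ counts its representations as a sum of two squares.
The numbers $a(n)=\tilde a(n)n^{(\kappa-1)/2}$ are the Fourier
coefficients of a holomorphic cusp form of weight $\kappa$ for
$SL_2(\mathbb Z)$. The error terms to be studied are
\begin{gather*}
\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\\
P(x)=\sum_{n\le x}r(n)-\pi x,\qquad A(x)=\sum_{n\le x}a(n),\\
E(t)=\int_0^t|\zeta(\tfrac12+iu)|^2du-t\Big(\log\frac t{2\pi}+2\gamma-1\Big).
\end{gather*}
For an arithmetic function $f(n)\ll n^\ve$ and integers $1\le l<k$, put
\begin{gather*}
s_{k;l}(f)=\sum_{\sqrt{n_1}+\cdots+\sqrt{n_l}=\sqrt{n_{l+1}}+\cdots+\sqrt{n_k}}
\frac{f(n_1)\cdots f(n_k)}{(n_1\cdots n_k)^{3/4}},\\
B_k(f)=\sum_{l=1}^{k-1}\binom{k-1}{l}s_{k;l}(f)\cos\frac{\pi(k-2l)}4 .
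\end{gather*}
Given a real number $A_0>k\ge3$, let $K_0$ be the least even integer
$\ge A_0$, and put
\begin{gather*}
b(k)=2^{k-2}+\frac{k-6}4,\qquad
\sigma=\sigma(k,A_0)=\min\Big(\frac14,\ \frac{A_0-k}{2(A_0-2)}\Big),\\
\delta_1(k,A_0)=\frac{\sigma}{2b(K_0)},\qquad
\delta_2(k,A_0)=\frac{\sigma}{2b(k)+2\sigma}.
\end{gather*}
Since $K_0\ge k+1$, we have $b(K_0)>b(k)+2$. In particular
$0<\delta_1<\delta_2<1/2$.

We write $e(u)=e^{2\pi iu}$. A positive integer $N$ is \emph{squarefull}
if $p^2\mid N$ for every prime $p\mid N$. The number $\ve>0$ is
arbitrarily small and may change from line to line. Implied constants
may depend on $k$, $A_0$, $f$ and $\ve$.

\subsection{Introduction}

The Dirichlet divisor problem asks whether $\Delta(x)\ll x^{1/4+\ve}$.
This is equivalent to the validity of
\begin{equation}\label{hyp}
\int_1^T|\Delta(x)|^{A_0}dx\ll T^{1+A_0/4+\ve}
\end{equation}
for every $A_0>2$. Ivi\'c \cite[Theorem 13.9]{I} proved \eqref{hyp} for
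$A_0=35/4$. With Huxley's pointwise exponents $23/73$ and $131/416$,
his argument gives $A_0=184/19$ and $A_0=262/27$ respectively; see
\cite[Remark 1.1]{Z2} and \cite[Section 2.1]{ZS}.

Tsang \cite{T} obtained asymptotic formulas with a power saving for the
third and fourth moments. Heath-Brown \cite{HB} showed that
$T^{-1-k/4}\int_1^T\Delta^k(x)dx$ converges for $k\le9$, without a rate.
Zhai treated $k=5$ in \cite{Z1}, and in \cite{Z2} he obtained a power
saving for all $3\le k<A_0$. Lau and Tsang studied the moments over
short intervals \cite{LT1} and the moments of the limiting distribution
\cite{LT2}. For individual $k$, better exponents have since been found
by more elaborate arguments; see Ivi\'c and Sargos \cite{IS} and the
survey \cite{ZS}. For general $k$ the method of \cite{Z2} remains the
standard one. Its many applications are listed in \cite[Remark 4]{ZS},
and \cite{C} is a recent example.

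That method replaces $\Delta(x)$ by a short partial sum of its Voronoi
series. Most of the work lies in three steps.
\begin{enumerate}
\item[(a)] The partial sum must be shown to satisfy \eqref{hyp}. For
Theorem 1 of \cite{Z2} this is done by evaluating its $K_0$-th moment,
which restricts its length. For Theorem 2 of \cite{Z2}, Ivi\'c's
large-value argument is run again on the tail of the series.
\item[(b)] The tail of $s_{k;l}(d)$ is estimated by induction on $k$,
using Besicovitch's theorem and a decomposition of the solutions into
primitive ones.
\item[(c)] The oscillating terms are estimated by a counting lemma,
after dyadic subdivision in $k+1$ parameters.
\end{enumerate}

\subsection{Results on higher-power moments of $\Delta(x)$}

Our purpose is to prove the main theorem of \cite{Z2}, which is stated
there for $A_0>9$, without this machinery.

\begin{theorem}\label{t1}
Assume \eqref{hyp} for some real $A_0>3$. Then every integer $k$ with
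$3\le k<A_0$ satisfies
\begin{equation}\label{main}
\int_1^T\Delta^k(x)dx=\frac{B_k(d)}{(1+k/4)2^{3k/2-1}\pi^k}T^{1+k/4}
+O(T^{1+k/4-\delta+\ve})
\end{equation}
with $\delta=\delta_1(k,A_0)$. The series defining $B_k(d)$ converge.
\end{theorem}

We use a Fej\'er mean in place of the partial sum. Up to a bounded
error, it is an average of translates of the normalized error term, so
(a) reduces to Minkowski's inequality. Step (b) reduces to the
convergence of $\sum N^{-s}$ over squarefull $N$ for $s>1/2$. No moment
of order $K_0$ has to be evaluated, and the trivial estimate suffices in
(c). The only special result that we quote in the proof is the truncated
Voronoi formula.

Since (a) no longer restricts the length of the sum, one more paragraph
gives a stronger statement.

\begin{theorem}\label{t2}
Under the hypothesis of Theorem \ref{t1}, formula \eqref{main} holds
with $\delta=\delta_2(k,A_0)$.
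\end{theorem}

\begin{remark}
The case $A_0=184/19$ is Theorem 2 of \cite{Z2}. For $k=5,\dots,9$ it
gives the unconditional savings
\[
\frac1{64},\quad\frac{35}{4742},\quad\frac{17}{6312},\quad
\frac8{9433},\quad\frac{13}{75216}.
\]
Here $\delta_2$ follows from the statement \eqref{hyp} alone, however it
is proved. If $\Delta(x)\ll x^{1/4+\ve}$, we get
$\delta=1/(2^{k+1}+2k-10)$ for every $k\ge3$.
\end{remark}

\begin{remark}
The plan of comparing $\Delta(x)$ with a short sum by H\"older's
inequality, and then expanding a power of that sum, comes from
\cite{HB} and \cite{Z2}. Fej\'er means are a classical tool for almost
periodic functions. The Voronoi series is convolved with the Fej\'er
kernel in proofs of $\Omega$-results, for example in \cite{S}, and
Hughes and Rudnick \cite{HR} compute moments of a smoothly truncated
series for thin annuli. What we have not seen elsewhere is the use of
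these means to settle (a), and of squarefull numbers to settle (b).
\end{remark}

\subsection{Higher-power moments of $P(x)$, $A(x)$ and $E(t)$}

The remaining theorems of \cite{Z2} follow in the same stronger form.
In the next three statements $k$ is an integer with $3\le k<A_0$, and
$\delta_2=\delta_2(k,A_0)$.

\begin{theorem}\label{t3}
If \eqref{hyp} holds with $P$ in place of $\Delta$, then
\[
\int_1^TP^k(x)dx=\frac{(-1)^kB_k(r)}{(1+k/4)2^{k-1}\pi^k}T^{1+k/4}
+O(T^{1+k/4-\delta_2+\ve}).
\]
\end{theorem}

\begin{theorem}\label{t4}
Put $\nu=(2\kappa-1)/4$. If
$\int_1^T|A(x)|^{A_0}dx\ll T^{1+A_0\nu+\ve}$, then
\[
\int_1^TA^k(x)dx=\frac{B_k(\tilde a)}{(1+k\nu)2^{3k/2-1}\pi^k}T^{1+k\nu}
+O(T^{1+k\nu-\delta_2+\ve}).
\]
\end{theorem}

\begin{theorem}\label{t5}
If $A_0\ge4$ and \eqref{hyp} holds both for $\Delta$ and for $E$, then
\[
\int_1^TE^k(t)dt=\frac{B_k(d)}{(1+k/4)2^{3k/4-1}\pi^{k/4}}T^{1+k/4}
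+O(T^{1+k/4-\delta_2+\ve}).
\]
\end{theorem}

These hypotheses are known for $A_0=184/19$, $8$ and $576/61$
respectively; see \cite[Section 1.4]{Z2}.

\section{Some preliminary lemmas}

We start with the truncated Voronoi formula \cite[Chapter 3]{I}.

\begin{lemma}\label{vor}
For $x\ge1$ and $1\le M\ll x$,
\[
\Delta(x)=\frac{x^{1/4}}{\sqrt2\,\pi}\sum_{n\le M}\frac{d(n)}{n^{3/4}}
\cos\Big(4\pi\sqrt{nx}-\frac\pi4\Big)+O(x^{1/2+\ve}M^{-1/2}).
\]
\end{lemma}

From now on $\lambda$ runs over $\Lambda=\{\pm\sqrt n:n=1,2,\dots\}$.
For $Y\ge1$, distinct points of $\Lambda\cap[-Y,Y]$ are at least
$1/(2Y)$ apart. To a tuple $\bl=(\lambda_1,\dots,\lambda_k)\in\Lambda^k$
we attach the numbers
\[
\alpha=\lambda_1+\cdots+\lambda_k,\qquad m=\max_j|\lambda_j|,\qquad
n_j=\lambda_j^2,\qquad N=n_1\cdots n_k .
\]
Part (i) of the next lemma is the usual Liouville inequality
\cite{HB,HR,T}. Part (ii) borrows the familiar trace proof of the linear
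independence of square roots.

\begin{lemma}\label{alg}
{\rm(i)} If $\alpha\ne0$, then $|\alpha|\ge(km)^{1-2^{k-1}}$.

{\rm(ii)} If $\alpha=0$, then $N$ is squarefull and $m^4\le k^2N$.
\end{lemma}

\begin{proof}
(i) The conjugates of the nonzero algebraic integer $\alpha^2$ are among
the $2^{k-1}$ numbers $(\lambda_1\pm\lambda_2\pm\cdots\pm\lambda_k)^2$.
Each is at most $(km)^2$, and the product of the conjugates is a
positive integer. Hence $\alpha^2(km)^{2^k-2}\ge1$.

(ii) Fix $i$, and take the trace from
$\mathbb Q(\lambda_1,\dots,\lambda_k)$ to $\mathbb Q$ in the identity
\[
\sum_{j\ne i}\lambda_i\lambda_j=-n_i .
\]
An irrational square root of an integer has trace zero, so $n_in_j$ is
a square for some $j\ne i$. Thus $p\mid n_i$ implies $p^2\mid N$.
Finally, $\alpha=0$ forces the second largest of the $|\lambda_j|$ to be
at least $m/k$, so $\sqrt N\ge m^2/k$.
\end{proof}

For $X\ge1$ we use the norms
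\[
\|g\|_p=\Big(\frac1X\int_X^{2X}|g(t)|^pdt\Big)^{1/p}.
\]
For $Y>0$ the Fej\'er kernel $\Phi_Y(u)=\sin^2(\pi Yu)/(\pi^2Yu^2)$ is
nonnegative and satisfies
\begin{equation}\label{fej}
\int_{\mathbb R}\Phi_Y(u)e(\xi u)du=\max(0,1-|\xi|/Y)\qquad(\xi\in\mathbb R).
\end{equation}
In particular its integral is $1$. It gives a quick proof of the
following case of Ingham's inequality \cite{In}.

\begin{lemma}\label{ms}
Uniformly in $X\ge1$ and in the complex numbers $z(\lambda)$,
\[
\Big\|\sum_{|\lambda|\le X}z(\lambda)e(\lambda t)\Big\|_2^2
\ll\sum_{|\lambda|\le X}|z(\lambda)|^2 .
\]
\end{lemma}

\begin{proof}
Let $g(t)$ be the sum on the left. We have $\Phi_{1/(4X)}(t)\gg1/X$ on
$[X,2X]$. By \eqref{fej} and the spacing of $\Lambda$, we also have
$\int_{\mathbb R}\Phi_{1/(4X)}|g|^2dt=\sum|z(\lambda)|^2$.
\end{proof}

\begin{lemma}\label{hol}
For measurable functions $g,h$ on $[X,2X]$ and $3\le k<A_0$,
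\[
\|g^k-h^k\|_1\le k\,\|g-h\|_2^{4\sigma}\,
(\|g\|_{A_0}+\|h\|_{A_0})^{k-4\sigma}.
\]
\end{lemma}

\begin{proof}
Put $\theta=4\sigma$. The definition of $\sigma$ gives $0<\theta\le1$
and $\theta/2+(k-\theta)/A_0\le1$. So we may apply H\"older's inequality
to $|g^k-h^k|\le k|g-h|^\theta(|g|+|h|)^{k-\theta}$.
\end{proof}

\section{On the series $s_{k;l}(f)$}

Let $f(n)\ll n^\ve$, and set
\[
c(\pm\sqrt n)=f(n)n^{-3/4}e(\mp1/8),\qquad
c(\bl)=c(\lambda_1)\cdots c(\lambda_k).
\]
Trivially
\begin{equation}\label{triv}
\sum_{|\lambda|\le Y}|c(\lambda)|\ll Y^{1/2+\ve}\qquad(Y\ge1).
\end{equation}

\begin{lemma}\label{ser}
For $0\le\rho<1$ we have $\sum_{\alpha=0}|c(\bl)|m^\rho<\infty$. The
series $s_{k;l}(f)$ converge absolutely, and
$\sum_{\alpha=0}c(\bl)=2B_k(f)$.
\end{lemma}

\begin{proof}
At most $2^kd(N)^k\ll N^\ve$ tuples have a given $N$, and each has
$c(\bl)\ll N^{-3/4+\ve}$. Every squarefull number has the form $u^2v^3$.
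Fix $s$ with $1/2<s<(3-\rho)/4$. Then Lemma \ref{alg}(ii) gives
\[
\sum_{\alpha=0}|c(\bl)|m^\rho\ll\sum_{N\ \mathrm{squarefull}}N^{-s}
\le\zeta(2s)\zeta(3s)<\infty .
\]
The case $\rho=0$ gives the absolute convergence. In
$\sum_{\alpha=0}c(\bl)$, the tuples with $\lambda_1>0$ and exactly $l$
negative entries contribute $\binom{k-1}{l}s_{k;l}(f)e(-(k-2l)/8)$.
Their negatives contribute $\binom{k-1}{l}s_{k;l}(f)e((k-2l)/8)$. Add
these and sum over $1\le l\le k-1$.
\end{proof}

\section{Proofs of Theorem 1 and Theorem 2}

Take $f=d$, and define $F$ by
\[
\Delta(x)=\frac{x^{1/4}}{2\sqrt2\,\pi}F(2\sqrt x).
\]
It is enough to prove, for $X\ge4$ and the relevant $\delta$, that
\begin{equation}\label{goal}
\frac1X\int_X^{2X}F^k(t)dt=2B_k(f)+O(X^{-2\delta+\ve}).
\end{equation}
Indeed, adding dyadic intervals then gives
$\int_2^XF^kdt=2B_k(f)X+O(X^{1-2\delta+\ve})$, and \eqref{main} follows
on integrating by parts in
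\[
\int_1^T\Delta^k(x)dx=(2\sqrt2\,\pi)^{-k}\int_2^{2\sqrt T}(t/2)^{1+k/2}F^k(t)dt .
\]

Put $V(t)=\sum_{|\lambda|\le X}c(\lambda)e(\lambda t)$. Lemma \ref{vor}
with $M=X^2$ and the hypothesis \eqref{hyp} give, respectively,
\begin{gather}
F(t)=V(t)+O(X^{-1/2+\ve})\qquad(X/2\le t\le3X),\label{FV}\\
\int_{X/2}^{3X}|F(t)|^{A_0}dt\ll X^{1+\ve}.\label{FA}
\end{gather}
Let $1\le Y\le X$ and $w(\lambda)=\max(0,1-|\lambda|/Y)$. We approximate
$F$ by the Fej\'er mean
\begin{equation}\label{R}
R(t)=\int_{\mathbb R}V(t+u)\Phi_Y(u)du
=\sum_{|\lambda|\le Y}w(\lambda)c(\lambda)e(\lambda t).
\end{equation}
The two expressions agree by \eqref{fej}.

\subsection{Evaluation of the integral $\int_X^{2X}R^kdt$}

Write
\[
W(Y)=\sum_{m\le Y,\ \alpha\ne0}\frac{|c(\bl)|}{|\alpha|}.
\]

\begin{lemma}\label{mom}
We have
\[
\frac1X\int_X^{2X}R^k(t)dt=2B_k(f)+O\big(Y^{-1+\ve}+X^{-1}W(Y)\big).
\]
\end{lemma}

\begin{proof}
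Expand
$R^k(t)=\sum_{\bl}w(\lambda_1)\cdots w(\lambda_k)c(\bl)e(\alpha t)$.
The terms with $\alpha\ne0$ contribute $O(X^{-1}W(Y))$, because
$\int_X^{2X}e(\alpha t)dt\ll1/|\alpha|$. For every $\bl\in\Lambda^k$,
\[
0\le1-w(\lambda_1)\cdots w(\lambda_k)\le\min(1,km/Y)\le(km/Y)^{1-\ve}.
\]
By Lemma \ref{ser} with $\rho=1-\ve$, the terms with $\alpha=0$
therefore contribute $2B_k(f)+O(Y^{-1+\ve})$.
\end{proof}

\subsection{Moments of $R$ and $F-R$}

\begin{lemma}\label{cmp}
We have $\|R\|_{A_0}\ll X^\ve$ and $\|F-R\|_2\ll X^\ve Y^{-1/2}$.
\end{lemma}

\begin{proof}
By \eqref{triv}, $V\ll X^{1/2+\ve}$ on the whole real line. Also
$\int_{|u|>X/2}\Phi_Y(u)du\ll1/X$. Hence \eqref{R} and \eqref{FV} give
\[
R(t)=\int_{|u|\le X/2}F(t+u)\Phi_Y(u)du+O(1)\qquad(X\le t\le2X).
\]
The kernel is nonnegative with integral $1$, so Minkowski's inequality
and \eqref{FA} yield
\[
\|R\|_{A_0}\le\sup_{|u|\le X/2}\|F(\cdot+u)\|_{A_0}+O(1)\ll X^\ve .
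\]
Next, Lemma \ref{ms} with $z(\lambda)=(1-w(\lambda))c(\lambda)$ gives
\[
\|V-R\|_2^2\ll\sum_{n\ge1}\frac{|f(n)|^2}{n^{3/2}}\min\Big(1,\frac n{Y^2}\Big)
\ll Y^{-1+\ve}.
\]
The second bound now follows from \eqref{FV}, since $Y\le X$.
\end{proof}

\subsection{Proof of Theorem 1}

Lemma \ref{hol}, Lemma \ref{cmp} and \eqref{FA} show that
$\|F^k-R^k\|_1\ll X^\ve Y^{-2\sigma}$. Since $2\sigma<1$, Lemma
\ref{mom} now gives
\begin{equation}\label{key}
\frac1X\int_X^{2X}F^k(t)dt
=2B_k(f)+O\big(X^\ve Y^{-2\sigma}+X^{-1}W(Y)\big)
\end{equation}
for all $1\le Y\le X$. By \eqref{triv} and Lemma \ref{alg}(i),
\[
W(Y)\ll Y^{k/2+\ve}\,Y^{2^{k-1}-1}=Y^{2b(k)+2+\ve}.
\]
Choose $Y$ so that $Y^{2b(K_0)}=X$. As $b(K_0)>b(k)+2$, we have
$X^{-1}W(Y)\ll Y^{-1}$. The error in \eqref{key} is therefore
$O(X^\ve Y^{-2\sigma})=O(X^{-2\delta_1+\ve})$. This is \eqref{goal} with
$\delta=\delta_1(k,A_0)$. \qed

\subsection{Proof of Theorem 2}

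We save a factor $Y^2$ in the bound for $W(Y)$, by the observation that
also underlies \cite[Lemma 2.4]{Z2}. By \eqref{triv}, the terms with
$|\alpha|\ge1/(4Y)$ contribute $O(Y^{1+k/2+\ve})$, and $1+k/2\le2b(k)$
for $k\ge3$. In the other terms we may assume $|\lambda_k|=m$, at the
cost of a factor $k$. By the spacing of $\Lambda$, the condition
$|\alpha|<1/(4Y)$ leaves at most one $\lambda_k$ for each choice of
$\lambda_1,\dots,\lambda_{k-1}$. For this $\lambda_k$, Lemma
\ref{alg}(i) gives
\[
\frac{|c(\lambda_k)|}{|\alpha|}\ll m^{-3/2+\ve}\,m^{2^{k-1}-1}
\le Y^{2^{k-1}-5/2+\ve}.
\]
Summing over $\lambda_1,\dots,\lambda_{k-1}$ by \eqref{triv}, and noting
that $(k-1)/2+2^{k-1}-5/2=2b(k)$, we obtain
\[
W(Y)\ll Y^{2b(k)+\ve}.
\]
Now choose $Y$ so that $Y^{2b(k)+2\sigma}=X$. Both errors in \eqref{key}
are $O(X^{-2\delta_2+\ve})$. This is \eqref{goal} with
$\delta=\delta_2(k,A_0)$. \qed

\section{Proofs of the other theorems}

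The proof of \eqref{goal} used only \eqref{FV}, \eqref{FA} and the bound
$f(n)\ll n^\ve$. It also applies when $c(\lambda)$ is replaced by
$c(-\lambda)$, because this changes neither $|c(\lambda)|$ nor
$\sum_{\alpha=0}c(\bl)$.

For $1\le M\ll x$ one has, by \cite[Chapter 13]{I} and
\cite[Theorem 1.1]{J3},
\begin{align*}
P(x)&=-\frac{x^{1/4}}\pi\sum_{n\le M}\frac{r(n)}{n^{3/4}}
\cos\Big(2\pi\sqrt{nx}+\frac\pi4\Big)+O(x^{1/2+\ve}M^{-1/2}),\\
A(x)&=\frac{x^{\nu}}{\sqrt2\,\pi}\sum_{n\le M}\frac{\tilde a(n)}{n^{3/4}}
\cos\Big(4\pi\sqrt{nx}-\frac\pi4\Big)+O(x^{\kappa/2+\ve}M^{-1/2}).
\end{align*}
Moreover $r(n)\le4d(n)$, and $\tilde a(n)\ll d(n)$ by Deligne \cite{D}.
In the two cases define $F$ by
\[
P(x)=-\frac{x^{1/4}}{2\pi}F(\sqrt x),\qquad
A(x)=\frac{x^\nu}{2\sqrt2\,\pi}F(2\sqrt x).
\]
Then \eqref{FV} holds, with $f=r$ and coefficients $c(-\lambda)$ in the
first case, and with $f=\tilde a$ in the second. The hypotheses give
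\eqref{FA}. So \eqref{goal} holds with $\delta=\delta_2$, and
integration by parts gives Theorems \ref{t3} and \ref{t4}.

For Theorem \ref{t5} we use the same reduction as \cite[Section 5]{Z2},
where it is credited to Ivi\'c. Jutila's function
\[
\Delta^*(x)=-\Delta(x)+2\Delta(2x)-\tfrac12\Delta(4x)
\]
inherits \eqref{hyp} from $\Delta$. It satisfies Lemma \ref{vor} with
$d^*(n)=(-1)^nd(n)$ in place of $d(n)$; see \cite{J1} and
\cite[Chapter 15]{I}. If $\alpha=0$, then squaring gives
\[
\tfrac12(n_1+\cdots+n_k)=-\sum_{i<j}\lambda_i\lambda_j .
\]
The left side is rational and the right side is an algebraic integer,
so $n_1+\cdots+n_k$ is even. Hence $B_k(d^*)=B_k(d)$, and \eqref{main}
holds for $\Delta^*$ with $\delta=\delta_2$.

Put $E_1(t)=2\pi\Delta^*(t/2\pi)$. By a theorem of Jutila \cite{J2},
\[
\int_0^T(E(t)-E_1(t))^2dt\ll T^{4/3}\log^3T .
\]
Thus $g=X^{-1/4}E$ and $h=X^{-1/4}E_1$ satisfy
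$\|g-h\|_2\ll X^{-1/12+\ve}$, while
$\|g\|_{A_0}+\|h\|_{A_0}\ll X^\ve$ by hypothesis. Applying Lemma
\ref{hol} and adding dyadic intervals, we find
\[
\int_1^TE^k(t)dt=(2\pi)^{k+1}\int_1^{T/2\pi}\Delta^*(x)^kdx
+O(T^{1+k/4-\sigma/3+\ve}).
\]
Finally $\sigma/3\ge\delta_2$, because $2b(k)+2\sigma\ge3$. This last
inequality is clear for $k\ge4$, and for $k=3$ the condition $A_0\ge4$
gives $\sigma=1/4$. Theorem \ref{t5} follows. \qed

\end{document}
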